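\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cn}{\mathcal C^{\nu}}
\newcommand{\D}{D_{deg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Three Determinants and the Log Canonical Models of $\overline{\mathcal M}_{0,0}(\mathbb P^{3}, 3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dawei Chen's description of the log canonical models of the Kontsevich space $\Mb_{0,0}(\PP^{3},3)$, including its flip to the Hilbert scheme of twisted cubics. Ampleness comes from two finite morphisms, and the walls are found by evaluating three determinants on one family of monomial curves. The Picard group, the nef cone and the effective cone are obtained as consequences, and no classification of double or triple lines is needed.
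\end{abstract}

\tableofcontents

\section{Introduction}
The log minimal model program for a moduli space asks for the model attached to each effective divisor, and for the objects this model parameterizes. For the space of complete conics the answer is classical. That space lies in the product of two copies of $\PP^{5}$, so positive combinations of the two hyperplane classes are ample, and the two factors are the other birational models. The next Kontsevich space, $X=\Mb_{0,0}(\PP^{3},3)$, was treated by Chen \cite{C}. Here a flip appears. The purpose of this article is to show that the argument for conics works on each side of the flip. \\

We begin with the spaces involved and the facts about them that we take from the literature. The space $\Mb_{0,n}(\PP^{r},d)$ is an irreducible, normal, $\mathbb Q$-factorial projective variety of dimension $(r+1)(d+1)+n-4$. Its locus of maps without automorphisms is smooth and carries a universal family. At such a map with one node, the boundary is cut out by the smoothing parameter of the node, cf. \cite{FP}. The boundary of $X$ is a prime divisor $\Delta$. Let $H$ be the class of the divisor $H_{\ell}$ of maps meeting a line $\ell$. Let $\D$ be the divisor of maps with planar image. It is irreducible, being swept out by the translates of $\Mb_{0,0}(\PP^{2},3)$. For a rational number $\alpha$, put
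$$\overline M(\alpha)=\mbox{Proj}\Big(\bigoplus_{m\geq 0}H^{0}\big(X,m(H+\alpha\Delta)\big)\Big).$$

Let $\HH$ be the closure of the locus of twisted cubics in the Hilbert scheme. By Piene and Schlessinger \cite{PS}, see also \cite[\S 1]{LLSS}, $\HH$ is smooth and its members are of two types: \\
(a). Cohen--Macaulay curves whose homogeneous ideal is generated by the three maximal minors of a $2\times 3$ matrix of linear forms; \\
(b). curves whose homogeneous ideal is $(x_{0}^{2},x_{0}x_{1},x_{0}x_{2},q(x_{1},x_{2},x_{3}))$ in suitable coordinates, where $q$ is any cubic in the plane $\Lambda=\{x_{0}=0\}$ singular at $p=[0,0,0,1]$. \\
The curves of type (b) form a prime divisor $\D'$. Every curve of either type lies on exactly a net of quadrics. This gives a birational morphism $h$ from $\HH$ onto a subvariety $\HH(2)\subset\mathbb G(2,9)$. The only fact we quote about $\HH(2)$ is that it is normal; it is even smooth \cite{EPS}. Put $F=h^{*}\mathcal O(1)$. \\

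Let $\mathcal C$ be the closure of the locus of twisted cubics in the Chow variety, and let $\Cn$ be its normalization. Since $X$ and $\HH$ are normal, taking cycles gives birational morphisms $f:X\rightarrow\Cn$ and $g:\HH\rightarrow\Cn$, cf. \cite[Ch. I]{K}. The Chow form of a cycle vanishes on the lines meeting it, and $H$ is the pullback under $f$ of the hyperplane class on the space of Chow forms. Let $M\subset X$ and $N\subset\HH$ be the closed loci where the cycle is not reduced. Thus $M$ consists of the multi-image maps, which cover some line more than once. \\

Finally, let $Y=\Mb_{0,0}(\PP^{3},3,2)$ be the space of 2-stable maps. These may have simple base points, but their tails must have degree at least 2. There is a birational morphism $\theta:X\rightarrow Y$ which trades each tail of degree 1 for a base point, cf. \cite{MM} and \cite{Pa}. A reducible domain has at least two tails, so a 2-stable map of degree 3 has domain $\PP^{1}$. It is therefore a quadruple $[P_{0},\ldots,P_{3}]\in\PP^{15}$ of binary cubics with no common double root, up to reparameterization. By the Hilbert--Mumford criterion these quadruples are both the stable and the semistable points for $SL_{2}$. Hence $Y=\PP^{15}/\!/SL_{2}$, which is normal and projective. Let $L$ be the pullback under $\theta$ of the ample $\mathbb Q$-divisor class induced by $\mathcal O_{\PP^{15}}(1)$. \\

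The theorem to be proved is the following.

\begin{theorem}[{Chen \cite[Thm 1.2]{C}}]
\label{main}
\ \\
(i). If $0<\alpha<1$, then $\overline M(\alpha)\cong X$; \\
(ii). $\overline M(0)\cong\Cn$, and $f$ is a small contraction with exceptional locus $M$; \\
(iii). If $-\frac15<\alpha<0$, then $\overline M(\alpha)\cong\HH$, and $g$ is the $(H+\alpha\Delta)$-flip of $f$; \\
(iv). If $-\frac12<\alpha\leq-\frac15$, then $\overline M(\alpha)\cong\HH(2)$, and $h$ is a divisorial contraction whose exceptional locus is $\D'$, the birational transform of $\D$; \\
(v). If $\alpha\geq 1$, then $\overline M(\alpha)\cong Y$, and $\theta$ is a divisorial contraction with exceptional locus $\Delta$.
\end{theorem}

The five models fit together as follows:
$$\xymatrix{
 & X\ar[dl]_{\theta}\ar[dr]^{f}\ar@{-->}[rr]^{\phi} & & \HH\ar[dl]_{g}\ar[dr]^{h} & \\
Y & & \Cn & & \HH(2)
}$$
The arXiv version of \cite{C} has $\mathcal C$ in place of $\Cn$. The normalization cannot be omitted, as was shown by Chen and Coskun \cite[Thm 1.4, Cor 1.5]{CC}; see Remark \ref{normal}. \\

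The proof in \cite{C} starts from the Picard group \cite{P}, the nef cone \cite{CHS1} and the effective cone \cite{CHS2} of $X$. It computes stable base loci with test curves, and it describes the fibers of $g$ through the classification of multiple lines. The closest precedent for our argument is \cite[Remark 3.1]{C}, which deduces relative ampleness from the nef cones of $X$ and $\HH$. That shortcut still needs the Picard group, the test curves and the dimension of $N$, which is taken from the classification. Extensions to other degrees and targets are given in \cite{CC}. Kiem and Moon \cite{KM} and Chung and Kiem \cite{CK} obtain finer information, by factoring $\theta$ and $\phi$ into explicit blow-ups and blow-downs. \\

We use none of these results. Our proof rests on three observations. First, $(f,\theta)$ and $(g,h)$ are finite, which gives all the ample divisors we need. Second, $N$ contains no divisor, because the equation of such a divisor could involve none of the coefficients of the matrix in (a). Third, $4L$, $6L$ and $F$ are the three pairwise sums of $\D$, $\Delta$ and $H$. \\

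Section 2 proves these statements, and Section 3 deduces Theorem \ref{main}. In Section 4 we recover the cones of divisors. The ground field is algebraically closed of characteristic 0. Divisors have rational coefficients, and equality of classes means $\mathbb Q$-linear equivalence. The exceptional locus of a birational morphism of normal projective varieties is the union of the curves it contracts.

\section{Contractions and Divisors on $\overline{\mathcal M}_{0,0}(\mathbb P^{3}, 3)$}
We first compare what the four morphisms forget.

\begin{theorem}
\label{finite}
\ \\
(i). $(f,\theta):X\rightarrow\Cn\times Y$ is finite, and the exceptional locus of $\theta$ is $\Delta$; \\
(ii). $(g,h):\HH\rightarrow\Cn\times\HH(2)$ is finite, and the exceptional locus of $h$ is $\D'$.
\end{theorem}

\begin{proof}
The spaces are projective, so finiteness means that the fibers are finite. \\

For (i), stability forces the domain of a map of degree 3 to consist of a central component of degree $3-e$ and $e$ tails of degree 1, where $0\leq e\leq 3$. The morphism $\theta$ records exactly the map on the central component and the attaching points. What remains is the choice, for each tail, of a line through the image of its attaching point. These lines can be moved freely, so the exceptional locus of $\theta$ is $\Delta$. They are components of the cycle, so only finitely many choices remain once the cycle is fixed. \\

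For (ii), a curve of type (a) is the base scheme of its net. The net of a curve of type (b) vanishes on a plane, and it records exactly the flag $(p\in\Lambda)$. What remains is the cubic $q$, which moves in a $\PP^{6}$ and is determined by the cycle.
\end{proof}

Next we compare $X$ with $\HH$.

\begin{theorem}
\label{small}
\ \\
(i). $M$ and $N$ have codimension at least two; \\
(ii). $\phi=g^{-1}\circ f$ is an isomorphism from $X\setminus M$ to $\HH\setminus N$, and it takes $\D$ to $\D'$; \\
(iii). The exceptional locus of $f$ is $M$.
\end{theorem}

\begin{proof}
For (i), a connected nonreduced cycle of degree 3 is supported on one line or on two incident lines. Hence $M\subset\D$. The inclusion is strict because of the nodal plane cubics, so $M$ has codimension at least two. The same cubics show that $N$ does not contain $\D'$. \\

Write a $2\times 3$ matrix of linear forms as $A=x_{0}A_{0}+\cdots+x_{3}A_{3}$, with constant matrices $A_{i}$. Let $W\subset\mathbb A^{24}$ be the open set where the minors of $A$ define a scheme $C_{A}$ of dimension one. By the Hilbert--Burch theorem all the $C_{A}$ have the same Hilbert polynomial. We get a morphism $\pi:W\rightarrow\HH$ whose image contains every curve of type (a). The intersection of $C_{A}$ with the plane $x_{i}=0$ does not depend on $A_{i}$, and it is finite and reduced for general $A$. When it is finite and reduced, the cycle of $C_{A}$ is reduced, since every component meets the plane. So for each $i$ there is a nonzero polynomial $r_{i}$ which vanishes on $\pi^{-1}(N)$ and does not involve the entries of $A_{i}$. \\

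Suppose $N$ contains a prime divisor $E$. Then $E$ is Cartier and $E\neq\D'$, so $\pi^{-1}(E)$ is a nonempty hypersurface in $W$. The irreducible equation of one of its components divides every $r_{i}$. It therefore involves none of $A_{0},\ldots,A_{3}$, which is absurd. \\

For (ii), fix a reduced cycle. In a stable map with this cycle, the noncontracted components are the normalizations of the components of the cycle. Each node maps to one of the finitely many points where two of these components meet. A contracted component has three nodes and no moduli. Hence there are finitely many such maps. A curve of type (a) with this cycle is Cohen--Macaulay and generically reduced, so it is the reduced support of the cycle. A curve of type (b) with this cycle is determined by $p$, which is one of finitely many singular points. By Zariski's main theorem, $f$ and $g$ are both isomorphisms over the open subset of $\Cn$ where the cycle is reduced. Since curves of type (b) have planar cycles, $\phi^{-1}$ takes the prime divisor $\D'$ to the prime divisor $\D$. \\

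For (iii), it remains to see that each point of $M$ lies on a contracted curve. The maps with cycle $3\ell$ form $\Mb_{0,0}(\ell,3)$, which is irreducible of dimension 4. In a map with cycle $2\ell+\ell'$, $\ell\neq\ell'$, the component over $\ell'$ has only one point over $\ell$, so it is a tail. Removing it puts these maps in bijection with the fiber of the evaluation map $\Mb_{0,1}(\ell,2)\rightarrow\ell$ over $\ell\cap\ell'$, which has pure dimension 2.
\end{proof}

From now on we use $\phi$ to identify divisor classes on $X$ and $\HH$. By normality and Theorem \ref{small}, corresponding classes have the same sections. On $\HH$, the class $H$ is the pullback of the hyperplane class under $g$.

\begin{theorem}
\label{div}
The following relations hold:
$$4L=\D+\Delta,\qquad 6L=H+\Delta,\qquad F=H+\D.$$
\end{theorem}

\begin{proof}
It suffices to work on $X^{\circ}=X\setminus M\cong\HH\setminus N$, where the maps have no automorphisms. Let $\ell$ be the line $x_{0}=x_{3},\ x_{1}=x_{2}$. Consider three determinants:
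\begin{align*}
\delta&=\mbox{the determinant of the coefficients of }P_{0},\ldots,P_{3},\\
\rho&=\mbox{the resultant of }P_{0}-P_{3}\mbox{ and }P_{1}-P_{2},\\
\sigma&=\mbox{the determinant of the restriction }H^{0}(\mathcal I_{C}(2))\rightarrow H^{0}(\mathcal O_{\ell}(2)).
\end{align*}
The first two are $SL_{2}$-invariants of degrees 4 and 6, and the third is a Pl\"ucker coordinate of the net. Their divisors on $X^{\circ}$ thus have classes $4L$, $6L$ and $F$. Over $X^{\circ}\setminus\Delta$ the quadruples form a principal $PGL_{2}$-bundle. As $\delta$ and $\rho$ are irreducible polynomials, they are reduced equations of $\D$ and $H_{\ell}$ there. Since $H_{\ell}$ does not contain $\Delta$, it is a prime divisor. \\

A point outside $\D\cup\Delta\cup H_{\ell}$ is a twisted cubic $C$ disjoint from $\ell$. A general plane through $\ell$ meets $C$ in three noncollinear points off $\ell$, and so lies in any quadric containing $C\cup\ell$. Hence there is no such quadric, and $\sigma(C)\neq 0$. It follows that the divisors of $\delta$, $\rho$ and $\sigma$ are all combinations of $\D$, $\Delta$ and $H_{\ell}$. \\

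We read off the coefficients from the family
$$[u,v]\mapsto[u^{3},\ u^{2}v,\ s\,uv^{2},\ t\,v^{3}],\qquad (s,t)\in S=\mathbb A^{2}\setminus\{0\}.$$
Its base scheme in $\PP^{1}\times S$ is $u=t=0$. Blowing this up gives a family of stable maps. The image is a twisted cubic if $st\neq 0$, and a cuspidal plane cubic if $s=0$. If $t=0$, it is the union of the conic $x_{3}=x_{0}x_{2}-sx_{1}^{2}=0$ and the line $x_{0}=x_{1}=0$; this curve spans $\PP^{3}$ and misses $\ell$. We obtain a morphism $\gamma:S\rightarrow X^{\circ}$. Near the nodes the blow-up has equation $uw=t$, so $\gamma^{*}\Delta=\operatorname{div}(t)$. \\

The three quadrics
$$x_{0}x_{2}-sx_{1}^{2},\qquad sx_{0}x_{3}-tx_{1}x_{2},\qquad s^{2}x_{1}x_{3}-tx_{2}^{2}$$
are independent at every point of $S$. They span the net when $st\neq 0$, hence everywhere. Restrict them to $\ell$ and use the basis $x_{0}^{2},x_{0}x_{1},x_{1}^{2}$. Up to sign, we find
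\begin{align*}
\delta&=st,\\
\rho&=\operatorname{Res}\big(u^{3}-tv^{3},\ uv(u-sv)\big)=t\,(t-s^{3}),\\
\sigma&=\det\begin{pmatrix}0&1&-s\\ s&0&-t\\ 0&s^{2}&-t\end{pmatrix}=s\,(t-s^{3}).
\end{align*}
The curves with $t=0$ lie in neither $\D$ nor $H_{\ell}$, so the first two formulas give $\gamma^{*}\D=\operatorname{div}(s)$ and $\gamma^{*}H_{\ell}=\operatorname{div}(t-s^{3})$. Thus $\D$, $\Delta$ and $H_{\ell}$ pull back to three distinct prime divisors. Their coefficients are the exponents of $s$, $t$ and $t-s^{3}$ in the formulas above.
\end{proof}

\section{Log Canonical Models of $\overline{\mathcal M}_{0,0}(\mathbb P^{3}, 3)$}
We need one standard fact. Let $\psi:Z\rightarrow Z'$ be a birational morphism of normal projective varieties, $B$ an ample divisor on $Z'$, and $E\geq 0$ a $\psi$-exceptional divisor. Sections on $Z'$ extend across subsets of codimension two, so for sufficiently divisible $m$,
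\begin{equation}
\label{sections}
H^{0}\big(Z,m(\psi^{*}B+E)\big)=H^{0}(Z',mB).
\end{equation}
Hence the model of $\psi^{*}B+E$ is $Z'$.

\begin{proof}[Proof of Theorem \ref{main}]
A finite pullback of an ample class is ample. By Theorem \ref{finite}, for all $a,b>0$ the class $aH+bL$ is ample on $X$, and $aH+bF$ is ample on $\HH$. Theorem \ref{div} gives $\Delta=6L-H=5H-3F$ and $H=F-\D$. So $K=H+\alpha\Delta$ satisfies
\begin{align}
K&=(1-\alpha)H+6\alpha L=6L+(\alpha-1)\Delta, \label{left}\\
K&=(1+5\alpha)H-3\alpha F=(1+2\alpha)F-(1+5\alpha)\D. \label{right}
\end{align}
The exceptional loci of $f$, $h$ and $\theta$, and the smallness of $f$ and $g$, are given by Theorems \ref{finite} and \ref{small}. \\

For (i), $K$ is ample on $X$ by the first expression in (\ref{left}). \\

For (ii), apply (\ref{sections}) to $f$, with $E=0$. \\

For (iii), $K$ is ample on $\HH$ by the first expression in (\ref{right}). So its model is $\HH$, and it is $g$-ample. On $X$, the class $-K$ differs from the ample class $-6\alpha(H+L)$ by a multiple of $H$, which is a pullback under $f$. So $-K$ is $f$-ample. Since $f$ and $g$ are small, $g$ is the $K$-flip of $f$. \\

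For (iv), we have $1+2\alpha>0$ and $-(1+5\alpha)\geq 0$. Apply (\ref{sections}) to $h$ and the second expression in (\ref{right}). \\

For (v), apply (\ref{sections}) to $\theta$ and the second expression in (\ref{left}).
\end{proof}

\begin{remark}
\label{normal}
We recall from \cite[Cor 1.5]{CC} why $\mathcal C$ must be normalized. The union of a smooth conic and a transverse line in its plane is the cycle of exactly two stable maps, since either intersection point can be the image of the node. They give two points of $\Cn$ over one point of $\mathcal C$. So $\mathcal C$ is not normal, while $\overline M(0)$ is. The assertions about exceptional loci and relative ampleness are the same over $\mathcal C$ and over $\Cn$.
\end{remark}

\begin{remark}
The relations in Theorem \ref{div} are known in another form. The tangency divisor $T$ of \cite{P} is defined by the discriminant of $P_{0}$, so $T=4L$. The relations then become $T=\frac23(H+\Delta)$, $\D=\frac13(2H-\Delta)$ and $F=\frac13(5H-\Delta)$, which are due to \cite{P}, \cite{CHS2} and \cite{C} respectively. A different Schubert divisor representing $F$, suggested by Harris, appears in \cite[Remark 3.2]{C}. Determinantal formulas for Chow forms are classical, cf. \cite{GKZ}. What the proof uses is the extra factor that each determinant acquires on the boundary.
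\end{remark}

\section{The Cones of Divisors of $\overline{\mathcal M}_{0,0}(\mathbb P^{3}, 3)$}
The results on cones from which \cite{C} starts now follow, together with its final corollary.

\begin{corollary}
\ \\
(i). $H$ and $\Delta$ are a basis of $\operatorname{Pic}(X)\otimes\mathbb Q$, and each of $f,g,h,\theta$ contracts a single extremal ray; \\
(ii). The nef cone of $X$ is spanned by $H$ and $L$, and that of $\HH$ by $H$ and $F$; \\
(iii). The effective cone is spanned by $\D$ and $\Delta$; \\
(iv). $X$ and $\HH$ are Mori dream spaces.
\end{corollary}

\begin{proof}
A prime divisor of $X$ other than $\Delta$ comes from an $SL_{2}$-invariant hypersurface in $\PP^{15}$. Its equation is an invariant, because $SL_{2}$ has no nontrivial characters. Hence $L$ and $\Delta$ generate the rational class group of $X$, and so also that of $\HH$. Each of $f,h,\theta$ contracts a curve. So does $g$: otherwise $\Cn\cong\HH$ would be smooth and every class on $X$ would be a pullback under $f$, contrary to Theorem \ref{main} (iii). Thus on each space we have two semiample classes which are not ample and whose sum is ample. They are numerically independent and span the nef cone. This proves (i) and (ii). \\

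The divisors $\Delta$ and $\D'$ are exceptional for $\theta$ and $h$, so they are effective and not big. This proves (iii). By (\ref{sections}), a big class outside the cone spanned by $F$ and $L$ has $\Delta$ or $\D$ in its stable base locus. So the movable cone is the union of the two nef cones, each spanned by semiample classes. This proves (iv), by \cite[Def 1.10]{HK}.
\end{proof}

\end{document}
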